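\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Embedded resolutions via the Euclidean algorithm]{Minimal embedded resolutions of divisors on models of the projective line via the Euclidean algorithm}
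\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 14B05, 14J17; Secondary: 13F30, 14H25}
\keywords{Mac Lane valuation, embedded resolution, Euclidean algorithm}

\begin{document}

\begin{abstract}
Let $K$ be a discretely valued field whose residue field is perfect, and let $f$ be a squarefree polynomial over its valuation ring $\O_K$. Obus and Srinivasan determined the minimal embedded resolution of $(\P^1_{\O_K}, \divi_0(f))$ in terms of Mac Lane valuations. We give a short proof of their theorem. The blowups that follow a root of $f$ run the Euclidean algorithm once for each key polynomial, and the closure of the root becomes regular when the last run reaches $1$. No prior description of the regular models of $\P^1_K$ is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $K$ be a field with a discrete valuation, valuation ring $\O_K$, and perfect residue field $k$. Write $\mc{X} = \P^1_{\O_K}$, with coordinate $x$, and let $\divi_0(f)$ be the zero divisor on $\mc{X}$ of a polynomial $f \in \O_K[x]$. An \emph{embedded resolution} of $(\mc{X}, \divi_0(f))$ is a regular model of $\P^1_K$ dominating $\mc{X}$ on which the strict transform of $\divi_0(f)$ is regular. It is \emph{minimal} if every other embedded resolution dominates it. This paper gives a short proof of the following theorem of Obus and Srinivasan (the precise statements are Theorems~\ref{Tmain} and~\ref{Tgeneral}).

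\begin{theorem}[{\cite[Theorem~1.1]{OS}}]\label{Tintro}
If $f \in \O_K[x]$ is squarefree,\footnote{If $f$ is inseparable and $\O_K$ is not excellent, this must be read over the completed maximal unramified extension of $K$. Otherwise no embedded resolution exists; see the end of \S\ref{Sgeneral}.} then $(\mc{X}, \divi_0(f))$ has a minimal embedded resolution, and the components of its special fiber are given by an explicit list of valuations on $K(x)$.
\end{theorem}

\begin{remark}
The essential case is Theorem~\ref{Tmain}, where $f$ is monic and irreducible and $k$ is algebraically closed. For reducible $f$, the construction in \cite[\S5.3]{OS} ends with the minimal blowup separating the components of $\divi_0(f)$. Theorem~\ref{Tgeneral} also lists the valuations that this blowup adds.
\end{remark}

The valuations in question were introduced by Mac Lane \cite{MacLane}, and R\"uth \cite{Ruth} used them to describe normal models of $\P^1_K$. Obus and Wewers \cite{OW} computed the minimal regular resolution of the model attached to a single valuation, and Kunzweiler and Wewers \cite{KW} built on this to put $\divi_0(f)$ in normal crossings position. The proof in \cite{OS} also starts from the resolution of \cite{OW}, which is too large, and contracts it. The contractions are sorted into three types. For each type, a local equation of the horizontal divisor is found, expanded, and tested term by term for membership in the square of the maximal ideal. (For the intended application to conductors, the final version of \cite{OScond} uses an induction on blowups instead, which counts components without identifying their valuations.)

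We go in the opposite direction, blowing up from $\mc{X}$ along a root $\alpha$ of $f$. Two observations make this easy. First, a horizontal divisor of degree less than $N$ cannot meet a vertical component of multiplicity $N$, and one of degree $N$ can only meet it transversally. So each key polynomial supplies a local coordinate, and the blowups that follow are monomial substitutions. Second, the closure of $\alpha$ is regular exactly when one of the two local coordinates evaluates at $\alpha$ to a uniformizer of $K(\alpha)$. So we need no equation for the divisor. We only track the valuations of the two coordinates at $\alpha$, and a blowup subtracts the smaller from the larger. The outside inputs are the basic formalism of models and key polynomials, and the factorization of birational morphisms of regular surfaces into blowups. No result of \cite{OS}, \cite{OW} or \cite{KW} is used.

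The underlying mechanism is classical. The parallel between blowups and the Euclidean algorithm belongs to the Noether--Enriques theory of plane branches; see \cite{PP} for an exposition. That key polynomials give coordinates along a sequence of blowups is familiar from work of Spivakovsky \cite{Spiv} and Cutkosky--Vinh \cite{CV}. Exceptional curves are labeled by Farey mediants in Favre--Jonsson \cite[Chapter~6]{FJ} and, for ruled surfaces and Puiseux series, in Birkett \cite{Birkett}. The degree bound above is standard \cite[Lemma~5.1(a)]{LL}, and it is also used in \cite{OS}. Our contribution is to combine these ideas into one induction that proves the theorem of \cite{OS}.

\subsection{Outline of the paper}
In \S\ref{Smaclane}, we attach a sequence of Mac Lane valuations to an irreducible polynomial and state Theorem~\ref{Tmain}. In \S\ref{Sblowups}, we show that this sequence lists the exceptional curves obtained by blowing up along a root (Proposition~\ref{Pblowups}). In \S\ref{Sproof}, we read off Theorem~\ref{Tmain}, and then Theorem~\ref{Tintro}.

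\section*{Notation and conventions}

The valuation $\nu_K$ on $K$ takes the value $1$ on a uniformizer $\pi_K$, and $\widehat{K}$ is the completion of $K$. In \S\ref{Smaclane}, \S\ref{Sblowups} and \S\ref{Sirreducible}, the field $K$ is Henselian and $k$ is algebraically closed; there $\nu_K$ also denotes the unique extension to an algebraic closure. We write $\den(\mu)$ for the positive denominator of a rational number $\mu$ in lowest terms.

A \emph{model} is a normal, flat, proper $\O_K$-scheme with generic fiber $\P^1_K$. A component $E$ of its special fiber defines the valuation $v = \ord_E/\ord_E(\pi_K)$ on $K(x)$. We call $E$ the \emph{$v$-component} and say that the model \emph{includes} $v$. The model $\mc{X}$ includes only the Gauss valuation $v_0$. If $\Gamma_v$ is the value group of $v$, then the multiplicity $\ord_E(\pi_K)$ of $E$ equals $e(v/v_0) := [\Gamma_v : \Z]$.

A model is determined by the valuations it includes, and domination of models corresponds to containment of these sets \cite[Chapter~3]{Ruth}. As in \cite{OS}, we write $\mc{Y}_{v,0}^{\reg}$ for the minimal regular resolution of the model including exactly $v_0$ and $v$. In other words, $\mc{Y}_{v,0}^{\reg}$ is the least regular model that dominates $\mc{X}$ and includes $v$.

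\section{Mac Lane valuations}\label{Smaclane}

\subsection{Definitions and facts}
Let $\phi \in \O_K[x]$ be a key polynomial over a valuation $v$, in the sense of \cite[Definition~4.1]{MacLane}, and let $\lambda \geq v(\phi)$ be rational. The \emph{augmentation} $[v,\, \phi \mapsto \lambda]$ is the valuation given on $\phi$-adic expansions by
\begin{equation}\label{Eaug}
\sum_l g_l \phi^l \longmapsto \min_l \big(v(g_l) + l\lambda\big) \qquad (\deg g_l < \deg \phi).
\end{equation}
It equals $v$ when $\lambda = v(\phi)$. A \emph{Mac Lane valuation} is the last term $v_n$ of a chain $v_i = [v_{i-1},\, \phi_i \mapsto \lambda_i]$ starting from $v_0$, with $\lambda_i > v_{i-1}(\phi_i)$ and $\deg \phi_1 < \cdots < \deg \phi_n$. A key polynomial over $v_n$ is \emph{proper} if $n = 0$ or its degree exceeds $\deg \phi_n$. We use the following basic property of key polynomials.

\begin{lemma}[{\cite[Lemma~1.11, Proposition~1.12]{FGMN}}]\label{Lkey}
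A key polynomial $\phi$ over $v$ is irreducible over $\widehat{K}$. If $\theta$ is a root of $\phi$, then $\nu_K(g(\theta)) = v(g)$ for all nonzero $g \in K[x]$ with $\deg g < \deg \phi$, and these numbers make up the value group of $\widehat{K}(\theta)$.
\end{lemma}

Let $f \in \O_K[x]$ be monic and irreducible, let $\alpha$ be a root, and put $L = K(\alpha)$. Let $v_f = v_n$, with chain as above, be the unique Mac Lane valuation over which $f$ is a proper key polynomial (see \cite[Theorem~4.33, Corollary~4.67]{Ruth}).\footnote{It exists exactly when $f$ stays irreducible over $\widehat{K}$, which is automatic if $f$ is separable or $\O_K$ is excellent (for instance, complete). If $f$ is reducible over $\widehat{K}$, it has a repeated factor there, and no embedded resolution exists.} Set $\phi_{n+1} = f$ and $\lambda_{n+1} = \infty$. For $1 \leq i \leq n+1$, put
\[
N_i = \deg \phi_i, \qquad m_i = N_i v_{i-1}(\phi_i), \qquad \rho_i = N_i \lambda_i,
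\]
so that $0 \leq m_i < \rho_i$.

\begin{corollary}\label{Cbasic}
For $1 \leq i \leq n+1$, we have $\nu_K(\phi_i(\alpha)) = \lambda_i$ and $\Gamma_{v_{i-1}} = (1/N_i)\Z$. The value group of $L$ is $(1/N_{n+1})\Z$.
\end{corollary}

\begin{proof}
By \eqref{Eaug}, $v_l(\phi_i) = \lambda_i$ for $i \leq l \leq n$, so the first claim is Lemma~\ref{Lkey} for $f$. The group $\Gamma_{v_{i-1}}$ is generated by the values of $\pi_K, \phi_1, \ldots, \phi_{i-1}$, which all have degree less than $N_i$. By Lemma~\ref{Lkey} for $\phi_i$, it is the value group of an extension of $\widehat{K}$ of degree $N_i$. This extension is totally ramified because $k$ is algebraically closed. Taking $i = n+1$ gives the last claim.
\end{proof}

In particular, $N_1 = 1$ and each $m_i$ is an integer. For rational $\mu \geq m_i$, put
\[
v_i^{\mu} = [v_{i-1},\, \phi_i \mapsto \mu/N_i].
\]
Then $v_i^{m_i} = v_{i-1}$, and $v_i^{\rho_i} = v_i$ for $i \leq n$. The value group of $v_i^{\mu}$ is generated by $1/N_i$ and $\mu/N_i$, so
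\begin{equation}\label{Eram}
e(v_i^{\mu}/v_0) = N_i \den(\mu), \qquad \text{and} \qquad \den(\rho_i) = N_{i+1}/N_i \geq 2 \ \text{ for } i \leq n.
\end{equation}

\subsection{The Euclidean algorithm}\label{Seuclid}
A \emph{Farey interval} is an open interval $I = (a/b, c/d)$, where $a, b, c, d \geq 0$ are integers with $bc - ad = 1$ and $1/0$ means $\infty$. Its \emph{mediant} $(a+c)/(b+d)$ cuts it into two Farey intervals, its left and right \emph{halves}. If $\rho = p/q \in I$ is in lowest terms, then
\begin{equation}\label{Ecoords}
p = aA + cB, \qquad q = bA + dB
\end{equation}
has the unique solution $A = cq - dp$, $B = bp - aq$. These are coprime positive integers, which we call the \emph{coordinates} of $\rho$ in $I$. The number $\rho$ is in the left half if $A > B$, is in the right half if $A < B$, and is the mediant if $A = B = 1$. In the first two cases, its coordinates in that half are $(A - B, B)$ and $(A, B - A)$, respectively.

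Let $m$ be an integer with $0 \leq m < \rho$. The \emph{search for $\rho$ from $m$} is the sequence of Farey intervals that starts with $(m/1, 1/0)$ and repeatedly passes to the half containing $\rho$. On coordinates this is the Euclidean algorithm, so it ends with an interval $(\rho', \rho'')$ whose mediant is $\rho$. If $\rho \notin \Z$, then $\rho'' < \infty$, and we call $\rho'$ and $\rho''$ the \emph{parents} of $\rho$. The search for $\infty$ from $m$ is the infinite sequence $(m, \infty), (m+1, \infty), \ldots$ of right halves.

\begin{lemma}\label{Lfarey}
Consider the search from $m$ for a rational number $\rho \notin \Z$.
\begin{enumerate}[\upshape (i)]
\item An interval of the search has $\min(A,B) = 1$ if and only if one of its endpoints is a parent of $\rho$.
\item In the sequence formed by $m$ and the successive mediants, $\rho'$ comes before $\rho''$ if and only if $\den(\rho') \leq \den(\rho'')$.
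\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate $B$ depends only on the left endpoint, and it equals $1$ when that endpoint is $\rho'$. Conversely, once $B = 1$, the case $A < B$ cannot occur. So the left endpoint never moves again, and it is $\rho'$. The same argument applies to $A$ and $\rho''$, proving (i). The sequence in (ii) is $m, m+1, \ldots, \lceil \rho \rceil$, followed by non-integers with strictly increasing denominators. Since $\rho' < \rho''$, part (ii) follows.
\end{proof}

\subsection{Valuations attached to a polynomial}

\begin{defn}\label{Dsteps}
Carry out the searches for $\rho_i$ from $m_i$ for $i = 1, \ldots, n+1$, one after another. A \emph{step} is a pair $(i, I)$, where $I$ is an interval of the $i$th search. Number the steps $0, 1, 2, \ldots$ in the order in which they occur. Put $w_0 = v_0$. If step $j$ is $(i, I)$ and $\mu$ is the mediant of $I$, put $w_{j+1} = v_i^{\mu}$.

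If $\deg f \geq 2$, then $n \geq 1$ and $\rho_n \notin \Z$. In this case, the \emph{successor} and \emph{precursor} of $v_f$ are
\[
v_f' = v_n^{\rho_n'} \qquad \text{and} \qquad v_f'' = v_n^{\rho_n''}.
\]
\end{defn}

\begin{remark}
These are the valuations $v_f'$ and $v_f''$ of \cite{OS}. To see this, call a decreasing sequence of rational numbers a \emph{path} if consecutive terms bound Farey intervals. Call it \emph{shortest} if no proper subsequence with the same ends is a path. After multiplication by $N_n$, the definition in \cite[\S3.3]{OS} uses the terms adjacent to $\rho = \rho_n$ in shortest paths joining $\rho$ to an integer below it and to an integer above it.

By \eqref{Ecoords}, a point of a bounded Farey interval has larger denominator than both endpoints. In particular, $(\rho', \rho'')$ contains no integer. If a path from $\rho$ down to an integer missed $\rho'$, it would have consecutive terms $\sigma < \rho' < \tau \leq \rho$. Then $\rho' \in (\sigma, \tau)$ and $\tau \in (\rho', \rho'')$ would each have larger denominator than the other. So the path contains $\rho'$. If it is shortest, then $\rho'$ is adjacent to $\rho$, since $(\rho', \rho)$ is a Farey interval. The argument for $\rho''$ is symmetric.
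\end{remark}

\begin{theorem}[{cf.\ \cite[Theorem~4.3]{OS}}]\label{Tmain}
Let $f \in \O_K[x]$ be monic and irreducible of degree at least $2$. Put
\[
v = \begin{cases} v_f' & \text{if } e(v_f'/v_0) \leq e(v_f''/v_0), \\ v_f'' & \text{if } e(v_f'/v_0) > e(v_f''/v_0). \end{cases}
\]
Then $\mc{Y}_{v,0}^{\reg} \to \mc{X}$ is the minimal embedded resolution of $(\mc{X}, \divi_0(f))$. Moreover, $v = w_r$ for a unique $r$, and this model includes exactly $w_0, \ldots, w_r$.
\end{theorem}

\begin{example}
For $f = x^8 - \pi_K^3$, we have $v_f = [v_0,\, x \mapsto 3/8]$. The search for $3/8$ is
\[
\begin{array}{c|ccccc}
I & (0, \infty) & (0, 1) & (0, 1/2) & (1/3, 1/2) & (1/3, 2/5) \\ \hline
(A,B) & (8,3) & (5,3) & (2,3) & (2,1) & (1,1)
\end{array}
\]
The parents are $1/3$ and $2/5$, so the resolution includes $[v_0,\, x \mapsto \lambda]$ for $\lambda = 0, 1, 1/2, 1/3$. (The path in \cite[Example~4.4]{OS} omits $2/5$, so that example stops one blowup early. At that stage the divisor is still the cusp $t^2 = s^3$, with $s = \pi_K/x^2$ and $t = x$.)
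\end{example}

\begin{example}
For $f = (x^2 - \pi_K)^2 - \pi_K^2 x$, we have $v_1 = [v_0,\, x \mapsto 1/2]$ and $v_f = [v_1,\, x^2 - \pi_K \mapsto 5/4]$. Here $m_2 = 2$, and $\rho_2 = 5/2$ has parents $2$ and $3$. So $v = v_f' = v_1$, and the resolution includes $v_0$, $[v_0,\, x \mapsto 1]$ and $v_1$.
\end{example}

\section{Mac Lane valuations and blowups}\label{Sblowups}

\subsection{Specialization of horizontal divisors}
For irreducible $h \in K[x]$, let $D_h$ be the closure of the point $h = 0$ in a given model. It is integral, and finite and flat of degree $\deg h$ over $\O_K$. Since $\O_K$ is Henselian, it has a single closed point. On a model dominating $\mc{X}$, the strict transform of $\divi_0(f)$ is $D_f$. If $R$ is the local ring of the model at the closed point of $D_f$, then $g \mapsto g(\alpha)$ is a local homomorphism $R \to \O_L$ whose image is the coordinate ring of $D_f$.

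\begin{lemma}\label{Lfree}
On a regular model dominating $\mc{X}$, let $y$ be the closed point of $D_f$, with local ring $R$. Suppose that, for some $1 \leq i \leq n+1$, the only component of the special fiber through $y$ is the $v_{i-1}$-component. Let $u \in R$ be a local equation for it.
\begin{enumerate}[\upshape (i)]
\item Every nonzero $g \in K[x]$ of degree less than $N_i$ lies in $R^{\times} u^{N_i v_{i-1}(g)}$.
\item The elements $u$ and $\phi_i/u^{m_i}$ generate the maximal ideal of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{Cbasic}, the component has multiplicity $N_i$. So $\pi_K \in R^{\times} u^{N_i}$ and $\nu_K(u(\alpha)) = 1/N_i$. For irreducible $h \in K[x]$, put $\tilde{h} = h/u^{N_i v_{i-1}(h)}$. The divisor of $\tilde{h}$ on $\Spec R$ has no vertical part. It has no horizontal pole either, because $\alpha$ is integral and hence $x \in R$. So $\tilde{h}$ is a unit if $y \notin D_h$, and a local equation for $D_h$ if $y \in D_h$. In the second case,
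\begin{equation}\label{Edegree}
\deg h = \dim_k R/(\tilde{h}, \pi_K) = N_i \dim_k R/(\tilde{h}, u) \geq N_i.
\end{equation}
Part (i) follows by factoring $g$ into a constant and irreducible polynomials. For (ii), take $h = \phi_i$. Then $\nu_K(\tilde{h}(\alpha)) = (\rho_i - m_i)/N_i > 0$, so $\tilde{h}$ is not a unit. Now \eqref{Edegree} gives $\dim_k R/(\tilde{h}, u) = 1$.
\end{proof}

\subsection{Blowing up along a horizontal divisor}\label{Stower}
Put $\mc{X}_0 = \mc{X}$. For $j \geq 0$, let $y_j$ be the closed point of $D_f$ on $\mc{X}_j$, let $R_j = \O_{\mc{X}_j, y_j}$, and let $\mc{X}_{j+1}$ be the blowup of $\mc{X}_j$ at $y_j$. All of these models are regular.

\begin{prop}\label{Pblowups}
Let step $j$ be $(i, I)$, with $I = (a/b, c/d)$.
\begin{enumerate}[\upshape (i)]
\item The maximal ideal of $R_j$ has generators $s, t$ such that $\phi_i = s^a t^c$ and every nonzero $g \in K[x]$ of degree less than $N_i$ lies in $R_j^{\times} (s^b t^d)^{N_i v_{i-1}(g)}$.
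\item If $i \leq n$ and $(A,B)$ are the coordinates of $\rho_i$ in $I$, then
\[
\nu_K(s(\alpha)) = A/N_{i+1}, \qquad \nu_K(t(\alpha)) = B/N_{i+1}.
\]
If $i = n+1$, then $s(\alpha) \neq 0$ and $t(\alpha) = 0$.
\item The exceptional curve of $\mc{X}_{j+1} \to \mc{X}_j$ is the $w_{j+1}$-component.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that (i) implies (ii) and (iii). By (i), we have $\phi_i = s^a t^c$ and $\pi_K \in R_j^{\times} (s^b t^d)^{N_i}$. Suppose $i \leq n$. By \eqref{Eram}, $\rho_i = p/q$ in lowest terms with $q = N_{i+1}/N_i$. Evaluating at $\alpha$ gives
\[
a\nu_K(s(\alpha)) + c\nu_K(t(\alpha)) = \lambda_i = \frac{p}{N_{i+1}}, \qquad
b\nu_K(s(\alpha)) + d\nu_K(t(\alpha)) = \frac{1}{N_i} = \frac{q}{N_{i+1}},
\]
and (ii) follows from \eqref{Ecoords}. If $i = n+1$, then $b = c = 1$ and $d = 0$, so (ii) follows from $\pi_K \neq 0$ and $f(\alpha) = 0$.

The order of vanishing along the exceptional curve is the $(s,t)$-adic order, which we denote by $\ord$. Let $g = \sum_l g_l \phi_i^l$ be the $\phi_i$-adic expansion of a nonzero polynomial, scaled so that all $v_{i-1}(g_l) \geq 0$. By (i), each nonzero term is a unit times the monomial $(s^b t^d)^{N_i v_{i-1}(g_l)} (s^a t^c)^l$. These monomials are distinct because $bc - ad \neq 0$. So the initial forms of the terms cannot cancel in the associated graded ring of $R_j$, which is a polynomial ring in $s$ and $t$. Hence
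\[
\ord(g) = \min_l \big( (b+d) N_i v_{i-1}(g_l) + (a+c) l \big).
\]
Dividing by $\ord(\pi_K) = (b+d)N_i$ gives formula \eqref{Eaug} for $v_i^{\mu}$ with $\mu = (a+c)/(b+d)$. This proves (iii).

We now prove (i) by induction on $j$. For the first interval $(m_i/1, 1/0)$ of a search, (i) is the conclusion of Lemma~\ref{Lfree}, with $s = u$ and $t = \phi_i/u^{m_i}$. This settles $j = 0$. Assume (i), and hence (ii) and (iii), for step $j$. The blowup has the charts $\Spec R_j[s/t]$ and $\Spec R_j[t/s]$, and evaluation at $\alpha$ locates $y_{j+1}$ in them.
\begin{itemize}
\item If $\nu_K(s(\alpha)) > \nu_K(t(\alpha))$, then $s/t$ and $t$ generate the maximal ideal of $R_{j+1}$. By (ii), the search passes to the left half of $I$. The identities $s^a t^c = (s/t)^a t^{a+c}$ and $s^b t^d = (s/t)^b t^{b+d}$ give (i) for that half.
\item If $\nu_K(s(\alpha)) < \nu_K(t(\alpha))$, then $s$ and $t/s$ generate the maximal ideal of $R_{j+1}$. By (ii), the search passes to the right half of $I$. The identities $s^a t^c = s^{a+c} (t/s)^c$ and $s^b t^d = s^{b+d} (t/s)^d$ give (i) for that half.
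\item If $\nu_K(s(\alpha)) = \nu_K(t(\alpha))$, then $i \leq n$ and $\rho_i$ is the mediant of $I$, so step $j+1$ begins search $i+1$. By (iii), the exceptional curve is the $v_i$-component. It is cut out at $y_{j+1}$ by $s$, and $t/s$ is a unit there. So $\pi_K$ is a unit times a power of $s$, and no other component of the special fiber passes through $y_{j+1}$. Lemma~\ref{Lfree}, with $i+1$ in place of $i$, gives (i) for step $j+1$. \qedhere
\end{itemize}
\end{proof}

\section{Minimal embedded resolution}\label{Sproof}

\subsection{Generalities on regular models}\label{Sgeneralities}
Over any discretely valued field, a birational morphism $\mc{Z} \to \mc{Y}$ of regular models is a composition of blowups at closed points \cite[Theorem~9.2.7]{Liu}. So for each closed point $y \in \mc{Y}$, it is either an isomorphism over a neighborhood of $y$, or it factors through the blowup at $y$.

Let $D$ be an effective divisor on $\mc{X}$ that contains the special fiber with multiplicity at most $1$. The \emph{standard process} for $D$ starts from $\mc{X}$ and repeatedly blows up the finitely many closed points at which the strict transform of $D$ is not regular.

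\begin{lemma}\label{Lminimal}\hfill
\begin{enumerate}[\upshape (i)]
\item The pair $(\mc{X}, D)$ has an embedded resolution if and only if the standard process stops. Its last model is then the minimal embedded resolution.
\item In the situation of \S\ref{Stower}, we have $\mc{X}_r = \mc{Y}_{w_r, 0}^{\reg}$ for every $r \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism from an embedded resolution to a model of the standard process cannot be an isomorphism near a point where the strict transform of $D$ is not regular. By induction, an embedded resolution dominates every model of the process. This proves (i).

The model $\mc{X}_r$ includes $w_r$ by Proposition~\ref{Pblowups}(iii). Let $\mc{Z}$ be any regular model that dominates $\mc{X}$ and includes $w_r$. If $\mc{Z}$ dominates $\mc{X}_j$ with $j < r$, then its $w_r$-component maps to $y_j$, so $\mc{Z}$ dominates $\mc{X}_{j+1}$. By induction, $\mc{Z}$ dominates $\mc{X}_r$. This proves (ii).
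\end{proof}

\subsection{The minimal embedded resolution}\label{Sirreducible}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The coordinate ring of $D_f$ on $\mc{X}_j$ is a local $\O_K$-algebra with normalization $\O_L$, so it is regular if and only if it equals $\O_L$. By Corollary~\ref{Cbasic}, $L/K$ is totally ramified of degree $N_{n+1}$, so any uniformizer of $L$ generates $\O_L$ as an $\O_K$-algebra. Thus $D_f$ is regular if and only if the maximal ideal of its coordinate ring contains an element of valuation $1/N_{n+1}$. That ideal is generated by $s(\alpha)$ and $t(\alpha)$. If step $j$ is $(i,I)$ with $i \leq n$, then Proposition~\ref{Pblowups}(ii) gives
\[
D_f \text{ is regular on } \mc{X}_j \iff \frac{N_{n+1}}{N_{i+1}} \min(A,B) = 1 \iff i = n \text{ and } \min(A,B) = 1.
\]
This holds at the end of the $n$th search. Let $r$ be the first $j$ for which it holds. By Lemma~\ref{Lminimal}, the minimal embedded resolution is $\mc{X}_r = \mc{Y}_{w_r,0}^{\reg}$. By Proposition~\ref{Pblowups}(iii), the $w_j$ are distinct and $\mc{X}_r$ includes exactly $w_0, \ldots, w_r$.

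It remains to identify $w_r$. By Lemma~\ref{Lfarey}(i), step $r$ is $(n, I)$, where $I$ is the first interval of the $n$th search that has a parent $\sigma$ of $\rho_n$ as an endpoint. If $I$ is the initial interval, then $\sigma = m_n$ and $w_r = v_{n-1} = v_n^{\sigma}$. If not, then $\sigma$ is the mediant of the preceding interval, and again $w_r = v_n^{\sigma}$. By Lemma~\ref{Lfarey}(ii), $\sigma = \rho_n'$ if and only if $\den(\rho_n') \leq \den(\rho_n'')$. By \eqref{Eram}, this inequality says $e(v_f'/v_0) \leq e(v_f''/v_0)$. So $w_r = v$.
\end{proof}

\subsection{Squarefree polynomials and perfect residue fields}\label{Sgeneral}
Now let $f \in \O_K[x]$ be squarefree. Suppose first that $K$ is complete and $k$ is algebraically closed. After a change of coordinate in $\mathrm{PGL}_2(\O_K)$, the horizontal part of $\divi_0(f)$ misses $x = \infty$. Its components are then the $D_g$, for $g$ in a finite set $F$ of monic irreducible polynomials in $\O_K[x]$. Write $y_j(g)$, $w_j(g)$ and $r(g)$ for the objects attached above to $g$, with $r(g) = 0$ if $g$ is linear.

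\begin{theorem}\label{Tgeneral}
The minimal embedded resolution of $(\mc{X}, \divi_0(f))$ exists. It includes exactly $v_0$ and the following valuations, as $g$ runs through $F$:
\begin{enumerate}[\upshape (i)]
\item the $w_j(g)$ with $j \leq r(g)$;
\item the $w_j(g)$ that equal $w_j(h)$ for some $h \in F$ other than $g$;
\item if $\pi_K \mid f$, the valuations $[v_0,\, \phi_1 \mapsto 1/j]$ for $1 \leq j \leq \max(1, \lceil 1/\lambda_1 \rceil)$, where $\phi_1$ and $\lambda_1$ are those of $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify closed points with their local rings in $K(x)$. The strict transform of the special fiber of $\mc{X}$ is regular. So each center of the standard process lies on some $D_g$, and is therefore one of the $y_j(g)$. Blowing it up adds $w_{j+1}(g)$. The strict transform of $\divi_0(f)$ is singular at $y_j(g)$ exactly when $D_g$ is singular there or a second component passes through it. The same then holds at $y_0(g), \ldots, y_{j-1}(g)$, so the process reaches every such point. We list these points and check that they are finite in number.

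By Theorem~\ref{Tmain}, $D_g$ is singular at $y_j(g)$ exactly when $j < r(g)$. This gives (i).

The divisor $D_h$ passes through $y_j(g)$ exactly when $y_l(g) = y_l(h)$ for all $l \leq j$. This is equivalent to $w_{j+1}(g) = w_{j+1}(h)$, since $y_0(g), \ldots, y_j(g)$ are the successive centers of $w_{j+1}(g)$. This gives (ii). For large $j$, we have $w_j(g) = [v_g,\, g \mapsto \lambda]$ with $\lambda$ tending to infinity. On the other hand, $w_j(h)$ is an augmentation of $v_h$ at $h$, so by \eqref{Eaug} its value on $g$ is at most $v_h(g \bmod h) < \infty$. So (ii) is a finite list.

Finally, the special fiber of $\mc{X}$ is cut out at $y_0(g)$ by $s$. In the three cases in the proof of Proposition~\ref{Pblowups}, the strict transform of $s = 0$ passes through the next point only in the first, and it is then cut out by the new first generator $s/t$. So it passes through $y_j(g)$ exactly when the first $j$ moves are all to the left. Since $m_1 = 0$, this means that step $j$ is $(1, (0, 1/j))$, that is, $j = 0$ or $\lambda_1 < 1/j$. The mediant of this interval is $1/(j+1)$, which gives (iii).
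\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tintro}]
Let $K$ be any discretely valued field with perfect residue field $k$, and let $\O_{K'}$ be the completion of the strict Henselization of $\O_K$. It is flat over $\O_K$, with uniformizer $\pi_K$ and algebraically closed residue field. Let $S$ be an $\O_K$-scheme of finite type, and let $z$ be a closed point of its special fiber. Since $k$ is perfect, the preimage of $z$ in $S' = S \times_{\O_K} \O_{K'}$ is finite and reduced. So for each $z'$ above $z$, the map $\O_{S,z} \to \O_{S',z'}$ is flat, and the maximal ideal of the source generates that of the target. Hence one of these rings is regular if and only if the other is.

Blowups and strict transforms commute with flat base change. It follows that the standard process for $\divi_0(f)$ commutes with base change to $\O_{K'}$. If $f$ has a repeated factor over $K'$, then the strict transform is never reduced over $\O_{K'}$, and by Lemma~\ref{Lminimal}(i) there is no embedded resolution. This cannot happen if $f$ is separable, or if $\O_K$ is excellent, in which case $K'/K$ is separable.

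If $f$ stays squarefree, the process stops by Theorem~\ref{Tgeneral}. Its last model $\mc{Y}$ is the minimal embedded resolution over $\O_K$, and $\mc{Y} \times_{\O_K} \O_{K'}$ is the one over $\O_{K'}$. The components of the special fiber of $\mc{Y}$ are the images of those of its base change. Thus $\mc{Y}$ includes exactly the restrictions to $K(x)$ of the valuations that Theorem~\ref{Tgeneral} lists for $f$ over $K'$.
\end{proof}

\end{document}
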